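\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Lk}{\mathcal{L}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\htop}{h_{\rm top}}
\newcommand{\sys}{\mathrm{sys}}

\newtheorem{mainthm}{\sc Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title[A short proof of $C^0$-stability of entropy]{A short proof of the $C^0$-stability of topological entropy for Reeb flows in dimension $3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alves, Dahinden, Meiwes and Pirnapasov proved that, on a closed contact $3$-manifold, the topological entropy of the Reeb flow is lower semi-continuous for the $C^0$-distance at every contact form in a $C^\infty$-open and dense set. We give a much shorter proof. It keeps their plan of deforming trivial cylinders in the complement of a link. It needs no holomorphic buildings and no perturbation of the reference form, and it replaces their combinatorial analysis of colliding ends by a straight-line homotopy.
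\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article gives a short proof of the main theorem of Alves, Dahinden, Meiwes and Pirnapasov \cite{ADMP}. That theorem says that, for most contact forms on a closed $3$-manifold, a perturbation which is small only in $C^0$ cannot lower the entropy of the Reeb flow by much. We first fix the notation needed to state it.

\subsection{Preliminary notions}
Throughout, $(Y,\xi)$ is a closed co-oriented contact $3$-manifold, which we may take to be connected. We write $\mathcal R(Y,\xi)$ for the set of smooth contact forms defining $\xi$ with its co-orientation. A form $\alpha$ has a Reeb vector field $R_\alpha$, whose flow $\phi_\alpha$ has topological entropy $\htop(\phi_\alpha)$. Any two forms differ by a positive factor, and one sets
\[
d_{C^0}(\alpha,e^g\alpha)=\max_Y|g|.
\]
This distance gives no control on the Reeb vector field, which depends on $dg$.

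\subsection{Main result}

\begin{mainthm}[{\cite[Theorem 1]{ADMP}}]\label{thm:main}
There is a $C^\infty$-open and dense set $\mathcal U\subset\mathcal R(Y,\xi)$ with the following property. For every $\alpha_0\in\mathcal U$ and $\epsilon>0$ there is $\delta>0$ such that all $\alpha\in\mathcal R(Y,\xi)$ with $d_{C^0}(\alpha,\alpha_0)<\delta$ satisfy
\[
\htop(\phi_\alpha)>\htop(\phi_{\alpha_0})-\epsilon .
\]
\end{mainthm}

No result proved in \cite{ADMP} is used below. We quote the same four dynamical theorems as that paper does (Theorems \ref{thm:AP}, \ref{thm:N}, \ref{thm:section} and \ref{thm:Meiwes}), and none of them concerns $C^0$-perturbations. The other inputs are general facts on holomorphic curves: Gromov compactness, asymptotics at punctures, generic transversality and the adjunction formula.

\subsection{Strategy of the proof}
The plan is that of \cite{ADMP}. By a theorem of Meiwes, almost all the entropy of $\phi_{\alpha_0}$ is accounted for by Reeb orbits that are alone in their free homotopy classes in the complement of a link $\Lk_0$ of Reeb orbits. One views $\alpha$ as a hypersurface in the symplectization of $\alpha_0$ and stretches the almost complex structure along it. The trivial cylinders over $\Lk_0$ survive the deformation because they have little energy. Those over the other orbits survive because they cannot cross the former. In the limit all of them end on Reeb orbits of $\alpha$, which one then counts.

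We carry out this plan differently in three places. Numbers in citations of \cite{ADMP} refer to the arXiv version.

\emph{Slices instead of buildings.} We look at one distant level set on which the curve is close to a union of Reeb orbits. If this union can only be the orbit we started from, then Stokes' theorem leaves almost no energy beyond that level, and the whole end is under control (Lemma \ref{lem:criterion}). This one criterion serves for both kinds of cylinders, at finite and at infinite stretching. It replaces the separate analyses of bubbling, breaking and limit buildings in \cite[\S\S4.2--4.5]{ADMP}. It also applies to degenerate $\alpha_0$, so no approximation of $\alpha_0$ is needed to reach an open set.

\emph{One moduli space for the link.} We deform the cylinders over all components of $\Lk_0$ together. They move along a half-line, and a forgetful map gives the remaining cylinders. This replaces the inductive construction of \cite[\S4.3]{ADMP}.

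\emph{A straight-line homotopy for colliding ends.} Many curves might end on the same Reeb orbit of $\alpha$ as a curve coming from $\Lk_0$. In \cite[\S4.6]{ADMP} they are counted using a simultaneous normal form, a tree of eigenfunctions and nested tubes, which yields a quadratic bound. Any polynomial bound is enough. We get one from leading terms alone: two ends whose leading terms relative to the link have the same exponents and signs are joined by linear interpolation (Proposition \ref{prop:collapse}).

\subsection{Context}
The symplectic study of the $C^0$-stability of entropy began with Dahinden \cite{Dah}. The model for Theorem \ref{thm:main} is the lower semi-continuity of entropy in Hofer's metric on surfaces, proved by Alves and Meiwes \cite{AM} and extended by Hutchings \cite{Hu2}. See \cite{AMS,Gru} for recent work in that setting. Cylinders over a link serve as barriers in Momin's contact homology of orbit complements \cite{Mo}, which Alves and Pirnapasov \cite{AP} related to entropy. We borrow two devices from \cite{Hu2}. One is to treat a union of cylinders as a single curve. The other is the compactness argument that keeps a curve of small energy inside a tube, used in Lemma \ref{lem:small}.

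\subsection{Future directions}
It is conjectured in \cite{ADMP} that one can take $\mathcal U=\mathcal R(Y,\xi)$. We do not prove this. Genericity is needed only to exclude disks in the proof of Proposition \ref{prop:continue}, for which we use a Birkhoff section with non-degenerate boundary orbits. According to the recent preprint \cite{CGE}, every Reeb flow on $Y$ has a Birkhoff section, but our argument cannot continue a degenerate boundary orbit.

\subsection*{Plan of the paper}
Section \ref{sec:prelim} collects the tools. Section \ref{sec:stability} states a stability result and deduces Theorem \ref{thm:main} from it. Section \ref{sec:proof} proves the stability result.

\section{Preliminaries}\label{sec:prelim}

\subsection{Reeb orbits and entropy}
A \emph{Reeb orbit} $\gamma$ is a periodic orbit, possibly multiply covered. Its period, or action, is $T_\gamma$. It is \emph{non-degenerate} if $1$ is not an eigenvalue of its linearized return map, and a form is non-degenerate if all its Reeb orbits are. Such forms are $C^\infty$-dense. The smallest action of a Reeb orbit of $\alpha$ is $\sys(\alpha)>0$. A \emph{link of Reeb orbits} is a finite set of simple Reeb orbits, which we identify with its union. The \emph{growth rate} of a set $\G$ of Reeb orbits is
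\[
\Gamma(\G)=\limsup_{T\to\infty}\frac1T\log\#\{\gamma\in\G\mid T_\gamma\le T\}.
\]

\begin{thm}[Alves--Pirnapasov \cite{AP}, after Bowen]\label{thm:AP}
Let $\Lk$ be a link of Reeb orbits of $\alpha$, and let $\G$ be a set of Reeb orbits of $\alpha$ lying in distinct free homotopy classes of $Y\setminus\Lk$. Then $\htop(\phi_\alpha)\ge\Gamma(\G)$.
\end{thm}

\begin{thm}[Newhouse \cite{N}]\label{thm:N}
The function $\alpha\mapsto\htop(\phi_\alpha)$ is upper semi-continuous in the $C^\infty$-topology.
\end{thm}

\subsection{Holomorphic curves and their slices}\label{sec:slices}
A \emph{curve} is a proper holomorphic map from a Riemann surface of genus zero without boundary, non-constant on each component. We write it as if it were a subset of the target.

Fix a complex structure $j$ on $\xi$ compatible with its orientation. For $\alpha\in\mathcal R(Y,\xi)$, define $J^\alpha$ on $\R\times Y$ by $J^\alpha\partial_a=R_\alpha$ and $J^\alpha|_\xi=j$, where $a$ is the $\R$-coordinate. Let $C$ be a $J^\alpha$-curve in $I\times Y$, with $I$ an open interval. Its \emph{slice} at a regular level $a=c$ is a finite union of circles, which we orient as the boundary of the part below. Since $\alpha=-da\circ J^\alpha$, the form $\alpha$ is positive on these circles. Its integral $A(c)$ is the \emph{action} of the slice. The forms $d\alpha$ and $da\wedge\alpha$ are non-negative on $C$, their sum is the area form, and
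\begin{equation}\label{eq:stokes}
\int_{C\cap\{c\le a\le c'\}}d\alpha=A(c')-A(c),\qquad
\int_{C\cap\{c\le a\le c'\}}da\wedge\alpha=\int_c^{c'}A .
\end{equation}

Suppose that $|a|\to\infty$ on an annular end of $C$, and that $A$ is bounded there. The second integral is the Dirichlet energy of $a$. So the function $a/L$ has Dirichlet energy $O(1/L)$ between two levels at distance $L$, and the end has infinite modulus. It is therefore a punctured disk, and it has finite Hofer energy because $A$ is bounded.

\subsection{Convergence of holomorphic curves}

\begin{thm}[Gromov compactness, in the form of \cite{Fish,FH}]\label{thm:gromov}
Let $J_n\to J$ in $C^\infty_{\rm loc}$ be almost complex structures on a manifold $W$. Let $C_n$ be $J_n$-curves whose areas over each compact subset of $W$ are uniformly bounded. Then a subsequence converges in Gromov's sense, over compact subsets of $W$, to a proper stable nodal $J$-curve of arithmetic genus zero.
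\end{thm}

In particular the images converge locally in the Hausdorff sense, and away from the nodes the maps converge smoothly after reparametrization. If the limit has only one non-constant component, then it has no nodes. Indeed, its dual graph has no cycles, and constant components have valence at least three.

\begin{lem}\label{lem:zero}
Let $\alpha$ be any contact form. Let $C_n$ be $J^\alpha$-curves in $I\times Y$ whose slices have uniformly bounded action, and assume that $\int_{C_n}d\alpha\to0$. Then a subsequence converges to a nodal curve whose non-constant components are finitely many branched covers of cylinders $I\times\beta$ over Reeb orbits $\beta$. At every level outside a discrete subset of $I$, the slices converge smoothly, circle by circle, to a finite list of Reeb orbits.
\end{lem}

\begin{proof}
Theorem \ref{thm:gromov} applies by \eqref{eq:stokes}. The form $d\alpha$ vanishes on the limit, so each non-constant component is tangent to the span of $\partial_a$ and $R_\alpha$. Being proper, it is a branched cover of the product of $I$ with a trajectory. The area bound forces this trajectory to be closed, and it bounds the number of components. For the last claim, avoid the levels of the nodes and branch points.
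\end{proof}

\subsection{Asymptotics}
Let $\alpha$ be non-degenerate. Here we denote the $\R$-coordinate by $s$. At a negative puncture of finite energy, a $J^\alpha$-curve is asymptotic to a cover $\beta^k$ of a simple Reeb orbit \cite{Ho,HWZ}. A unitary trivialization of $\xi$ along $\beta$ and the exponential map give coordinates $(t,z)\in\R/T_\beta\Z\times\C$ near $\beta$. For $s\ll0$ the end is a graph $z=U(s,t)$, where $U$ is $kT_\beta$-periodic in $t\in\R$ and tends to $0$ as $s\to-\infty$. We call the $k$ functions $U(s,t+lT_\beta)$, $0\le l<k$, the \emph{branches} of the end.

\begin{thm}[{Siefring \cite[Theorem 2.2]{Si}}]\label{thm:siefring}
Let $U\not\equiv V$ be branches of negative ends at covers of $\beta$, with common period $mT_\beta$. Then, uniformly in $t$ as $s\to-\infty$,
\[
U(s,t)-V(s,t)=e^{\nu s}\big(w(t)+o(1)\big).
\]
Here $\nu>0$, and $w\not\equiv0$ is an $mT_\beta$-periodic solution of $-i\dot w-Q(t)w=\nu w$, where $Q$ is a $T_\beta$-periodic loop of real symmetric matrices independent of $U$, $V$ and $m$.
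\end{thm}

We need two elementary facts about this equation. First, a solution which is non-zero at $t=0$ vanishes nowhere. Second, a fixed bounded interval contains only $O(m)$ eigenvalues $\nu$ of period $mT_\beta$. This is clear for $Q=0$, and adding $Q$ moves each eigenvalue by at most $\max|Q|$.

\section{The stability result and the proof of Theorem \ref{thm:main}}\label{sec:stability}

\subsection{Solitary orbits and the stability result}
Let $\Lk_0$ be a link of Reeb orbits of $\alpha_0$. A free homotopy class of $Y\setminus\Lk_0$ is \emph{peripheral of degree $k$} if it contains a loop that lies in a thin tube around a component of $\Lk_0$ and runs $k$ times along that component.

\begin{defn}
The form $\alpha_0$ is \emph{hypertight in the complement of $\Lk_0$} if the trivial class of $Y\setminus\Lk_0$ contains no Reeb orbit and is not peripheral of any degree $k>0$.
\end{defn}

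\begin{defn}
A Reeb orbit $\gamma\subset Y\setminus\Lk_0$ is \emph{solitary} if it is simple and non-degenerate, it is the only Reeb orbit in its free homotopy class $[\gamma]$ in $Y\setminus\Lk_0$, and $[\gamma]$ is not peripheral of any degree $k\ge0$.
\end{defn}

The next statement is our counterpart of \cite[Theorem 3.7]{ADMP}. Both $\alpha_0$ and $\alpha$ are allowed to be degenerate.

\begin{thm}\label{thm:stability}
Let $\alpha_0$ be hypertight in the complement of a link $\Lk_0$ of non-degenerate Reeb orbits, and let $\G$ be the set of solitary orbits. There is $\delta_0>0$ such that, whenever $d_{C^0}(\alpha,\alpha_0)<\delta\le\delta_0$,
\[
\htop(\phi_\alpha)\ge e^{-\delta}\,\Gamma(\G).
\]
\end{thm}

\subsection{Choice of the link}

\begin{thm}[\cite{CDHR}; see also \cite{CM}]\label{thm:section}
For all $\alpha_0$ in a $C^\infty$-open and dense set $\mathcal U\subset\mathcal R(Y,\xi)$, the Reeb flow has a $\partial$-strong Birkhoff section $S$ whose boundary covers a link $B$ of non-degenerate Reeb orbits.
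\end{thm}

We use the following properties of such a section. The link $B$ is non-empty and is the binding of a rational open book with page $S$, which we may take to be connected. The flow on $Y\setminus B$ is positively transverse to the pages. The return time to $S$ is bounded away from zero.

\begin{thm}[{Meiwes \cite[Theorems 3, 4 and Remark 1.2]{Me}}]\label{thm:Meiwes}
Let $0<\epsilon<\htop(\phi_{\alpha_0})$. There are a link $\Lk_\epsilon$ of hyperbolic Reeb orbits and a set $\G_\epsilon$ of non-degenerate Reeb orbits in $Y\setminus\Lk_\epsilon$ with $\Gamma(\G_\epsilon)>\htop(\phi_{\alpha_0})-\epsilon$, such that each $\gamma\in\G_\epsilon$ is the only Reeb orbit in its free homotopy class in $Y\setminus\Lk_\epsilon$, and this class is not peripheral of positive degree.
\end{thm}

This is the version of Meiwes' theorem quoted in \cite[Theorem 3.8]{ADMP}, where the last condition is phrased in terms of proper link classes.

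\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\alpha_0\in\mathcal U$. We may assume that $0<\epsilon<\htop(\phi_{\alpha_0})$. The properties listed in Theorem \ref{thm:Meiwes} pass from an orbit to the underlying simple orbit, and a simple orbit has at most $T/\sys(\alpha_0)$ covers of action at most $T$. So we may take the orbits in $\G_\epsilon$ to be simple. Let $\Lk_0$ consist of $B$, $\Lk_\epsilon$ and one orbit of $\G_\epsilon$ outside $B$.

We check that $\alpha_0$ is hypertight in the complement of $\Lk_0$. A Reeb orbit in $Y\setminus\Lk_0$ has positive intersection number with $S$, so it is not contractible there. Next, $Y\setminus\Lk_0$ fibers over the circle with fiber $F=S\setminus\Lk_0$. Consider a loop near a component of $\Lk_0$ which is contractible in $Y\setminus\Lk_0$. Its intersection number with $F$ is zero, so within the punctured tube it is homotopic to a power $c^q$ of a loop $c$ around an end of $F$. Since $F$ has at least two ends, $c$ has infinite order in $\pi_1(F)\subset\pi_1(Y\setminus\Lk_0)$. Hence $q=0$, and the loop has degree zero.

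Now let $\gamma\in\G_\epsilon\setminus\Lk_0$. It is still alone in its class in $Y\setminus\Lk_0$. This class is not peripheral of degree $k>0$ at a component of $\Lk_\epsilon$. Nor is it so at another component $\beta$ of $\Lk_0$, since $\gamma$ would then be homotopic to $\beta^k$ in $Y\setminus\Lk_\epsilon$. Thus $\gamma$ is solitary unless it is homotopic to a power $\mu^q$ of a meridian of $\Lk_0$. In that case $0<S\cdot\gamma=q\,(S\cdot\mu)$, so $|q|\le S\cdot\gamma=O(T_\gamma)$. There are therefore only $O(T)$ exceptions of action at most $T$.

Consequently $\Gamma(\G)>\htop(\phi_{\alpha_0})-\epsilon$. Theorem \ref{thm:stability} with $\delta$ small finishes the proof.
\end{proof}

\section{Proof of the stability result (Theorem \ref{thm:stability})}\label{sec:proof}

Fix $\alpha_0$, $\Lk_0$ and $\G$ as in the theorem. The set $\G$ is countable, since its elements lie in distinct homotopy classes. Put $X=\R\times Y$, $\lambda=e^a\alpha_0$ and $J_0=J^{\alpha_0}$.

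\subsection{Cylinders from a Reeb orbit to itself}\label{sec:cyl}
Let $0<\delta\le1$. An almost complex structure on $X$ is \emph{admissible} if it is compatible with $d\lambda$ and equals $J_0$ on $\{|a|\ge\delta\}$. Let $\gamma$ be a simple non-degenerate Reeb orbit of $\alpha_0$. A \emph{$\gamma$-cylinder} is a finite energy cylinder, holomorphic for some admissible structure, with one positive and one negative end, both asymptotic to $\gamma$.

For a $\gamma$-cylinder $C$, the action $A(c)$ of the slices is non-decreasing on each of the half-lines $c\le-\delta$ and $c\ge\delta$, and it tends to $T_\gamma$ at $\pm\infty$. Moreover $e^cA(c)=\int_{C\cap\{a\le c\}}d\lambda$ is non-decreasing on their union. It follows that
\begin{gather}
e^{-2\delta}T_\gamma\le A(c)\le e^{2\delta}T_\gamma,\qquad
\int_{C\cap\{|a|\ge\delta\}}d\alpha_0\le(e^{2\delta}-e^{-2\delta})T_\gamma,\label{eq:ends}\\
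\int_{C\cap\{a\le c\}}d\lambda\le e^cT_\gamma\quad\text{for }c\ge\delta.\label{eq:area}
\end{gather}

Stokes' theorem also gives a \emph{maximum principle}. Suppose that a curve meets a hypersurface $\{a=f(y)\}$ transversally, and that $\lambda$ is positive along the slice. Then the part of the curve above the hypersurface has no compact component, because such a component would have $\int d\lambda\le0$. For a $\gamma$-cylinder $C$ this part is therefore connected. So exactly one circle of the slice is essential in $C$. We call it the \emph{main circle}. As an oriented loop, it is homotopic in $C$ to the slices of the positive end. All other circles of the slice bound disks in $C$.

\subsection{Control of the ends}
A family of $\gamma$-cylinders has \emph{uniform ends} if the following holds for some $c$. Over $\{|a|\ge c\}$ each member is the graph of a section of the normal bundle of $\R\times\gamma$, and these sections tend to zero with all derivatives as $|a|\to\infty$, uniformly in the family.

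\begin{lem}\label{lem:criterion}
A family of $\gamma$-cylinders has uniform ends if it has the following property.
\begin{itemize}
\item[$(*)$] Whenever slices of members $C_n$ at levels $c_n$, with $|c_n|\to\infty$, converge smoothly in $Y$ to a finite list of Reeb orbits of $\alpha_0$, this list has the single entry $\gamma$.
\end{itemize}
\end{lem}

\begin{proof}
Take members $C_n$ and levels $c_n$ with $|c_n|\to\infty$. We must show that, along a subsequence, the translates of $C_n\cap\{|a-c_n|<1\}$ converge smoothly to $(-1,1)\times\gamma$.

By \eqref{eq:ends} there are unit intervals between $c_n/3$ and $c_n/2$ over which the integral of $d\alpha_0$ on $C_n$ tends to zero. By Lemma \ref{lem:zero} and $(*)$, after passing to a subsequence, they contain levels $c_n'$ at which the action $A_n(c_n')$ tends to $T_\gamma$. The integral of $d\alpha_0$ over the entire part of $C_n$ beyond $c_n'$ equals $|T_\gamma-A_n(c'_n)|$, so it tends to zero as well. Thus Lemma \ref{lem:zero} applies to the translates in question. By $(*)$ their limit has one non-constant component, which covers $(-1,1)\times\gamma$ with degree one. So there are no nodes, and the convergence is smooth.
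\end{proof}

\begin{lem}\label{lem:small}
There is $\delta_0\in(0,1]$ such that, for $\delta\le\delta_0$ and every component $\gamma$ of $\Lk_0$, the family of all $\gamma$-cylinders has uniform ends.
\end{lem}

\begin{proof}
Since $\gamma$ is non-degenerate, it has a compact tubular neighbourhood $N$ which meets no other Reeb orbit of action at most $\frac32T_\gamma$. If $\delta$ is small, then no $\gamma$-cylinder meets $\R\times\partial N$ in the region $|a|\ge2$. Otherwise we let $\delta\to0$, and \eqref{eq:ends} and Lemma \ref{lem:zero} produce a Reeb orbit of action at most $T_\gamma$ through a point of $\partial N$.

Each end of a $\gamma$-cylinder therefore stays in $\R\times N$ until it reaches $|a|=2$. So every slice with $|a|>2$ has a circle in $N$. Require also that $e^{2\delta}\le\frac32$ and $(e^{2\delta}-1)T_\gamma<\sys(\alpha_0)$. A list as in $(*)$ has total action at most $e^{2\delta}T_\gamma$ and has an entry in $N$. This entry must be $\gamma$, and too little action is left for a second one.
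\end{proof}

\subsection{Stretching, and limits of cylinders}\label{sec:stretch}
Fix $\delta\le\delta_0$ and a non-degenerate form $\alpha=e^g\alpha_0$ with $\max|g|<\delta$. In terms of $b=a-g$ we have $\lambda=e^b\alpha$. Choose $0<r<\delta-\max|g|$, and put
\[
X^+=\{b>0\},\qquad s=\log b .
\]
Choose a $d\lambda$-compatible structure $J_1$ on $X^+$ which equals $J_0$ on $\{a\ge\delta\}$, and which equals $J^\alpha$ on $\{b\le r\}$ in the coordinates $(s,y)$. Thus $X^+$ has a negative cylindrical end modelled on $\alpha$. Compatible structures can be patched. So there is a smooth path $J_\sigma$, $\sigma\in[0,1)$, of admissible structures on $X$ which starts at $J_0$ and converges to $J_1$ in $C^\infty_{\rm loc}(X^+)$ as $\sigma\to1$.

\begin{lem}\label{lem:limit}
Let $C_n$ be $J_{\sigma_n}$-holomorphic $\gamma$-cylinders with uniform ends, and let $\sigma_n\to\sigma\in[0,1]$. The following holds for a subsequence.
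\begin{enumerate}
\item If $\sigma<1$, then $C_n$ converges smoothly to a $J_\sigma$-holomorphic $\gamma$-cylinder.
\item If $\sigma=1$, then $C_n$ converges smoothly over compact subsets of $X^+$ to a somewhere injective $J_1$-holomorphic punctured sphere. It has one positive end, which is asymptotic to $\gamma$. Its finitely many negative ends are asymptotic to Reeb orbits of $\alpha$ of action at most $e^\delta T_\gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:area}, Theorem \ref{thm:gromov} gives a limit $C$, in $X$ if $\sigma<1$ and in $X^+$ if $\sigma=1$. By the maximum principle, $a$ is unbounded above on each non-constant component. For large $a$ the limit is a single graph over $\R\times\gamma$. So there is only one non-constant component, it is somewhere injective, and there are no nodes. Together with the uniformity of the ends this proves (1).

In case (2), the integral of $\lambda=e^b\alpha$ over a slice of $C_n$ at a level $b\in(0,r)$ is at most $e^\delta T_\gamma$, by \eqref{eq:area}. So the slices of $C$ in the negative end have $\alpha$-action at most $e^\delta T_\gamma$, and $\int_C d\alpha$ is finite there. Apply Lemma \ref{lem:zero} to translates of this end. It gives levels $s_i\to-\infty$ whose slices have a bounded number of circles. The surfaces $C\cap\{s\ge s_i\}$ are planar, and they are connected by the maximum principle. Their first Betti numbers are thus bounded, and $C$ has finite topological type. By Section \ref{sec:slices} its ends are punctures of finite energy, and (2) follows.
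\end{proof}

\subsection{The moduli spaces}
Let $\Upsilon$ be either $\Lk_0$ or $\Lk_0\cup\{\gamma\}$ with $\gamma\in\G$. Consider the space of tuples $(\sigma,(C_\beta)_{\beta\in\Upsilon})$, where $\sigma\in[0,1)$ and $C_\beta$ is an unparametrized $J_\sigma$-holomorphic $\beta$-cylinder. For $\sigma=0$ the integral of $d\alpha_0$ over each $C_\beta$ vanishes, so the only tuple consists of the trivial cylinders $\R\times\beta$. These are Fredholm regular of index zero. Let $\M(\Upsilon)$ be the connected component of this tuple. We use two standard facts, which require non-degeneracy only of the orbits in $\Upsilon$.

\emph{Transversality} (\cite{Dr}, \cite[Lecture 7]{We}). After a generic perturbation of a path of almost complex structures in a relatively compact open set $O$, the parametrized moduli space is cut out transversally at every curve that has an injective point in $O$ on each component. We take $O=\{b>r,\ a<\delta\}$ and perturb smoothly in $\sigma\in[0,1]$, keeping $J_0$ fixed. This preserves the setting of Section \ref{sec:stretch}. We regard a tuple as one disconnected curve. Its components all cross $O$, and their asymptotic orbits are simple and distinct, so the required injective points exist. There are countably many $\Upsilon$. We may thus assume that every $\M(\Upsilon)$ is a $1$-manifold whose only boundary point is the trivial tuple, that is, a half-line.

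\emph{Adjunction} (\cite[\S4]{Hu1}). Consider a curve whose positive asymptotic orbits are simple and distinct, and likewise its negative ones. The relative adjunction formula expresses a count of its singular points, with positive weights, in terms of its Euler characteristic and relative homology class. This count is constant on $\M(\Upsilon)$ and vanishes at the trivial tuple. Hence the cylinders of each tuple in $\M(\Upsilon)$ are embedded and pairwise disjoint.

\begin{lem}\label{lem:proper}
If the cylinders occurring in $\M(\Upsilon)$ have uniform ends, then $\sigma\to1$ along the half-line $\M(\Upsilon)$.
\end{lem}

\begin{proof}
Smooth convergence with uniform ends is convergence in the moduli space, by the exponential estimates at a non-degenerate orbit \cite{HWZ}. So Lemma \ref{lem:limit}(1) says that $\sigma:\M(\Upsilon)\to[0,1)$ is proper.
\end{proof}

\subsection{Continuation of the link and of the solitary orbits}
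Parametrize $\M(\Lk_0)$ by $\tau\in[0,\infty)$, and let $Z_\tau\subset X$ be the union of the cylinders of the tuple $\tau$. By Lemmas \ref{lem:small} and \ref{lem:proper}, $\sigma(\tau)\to1$ as $\tau\to\infty$.

\begin{lem}\label{lem:pi}
There are continuous maps $\pi_\tau:X\to Y$ with $\pi_\tau^{-1}(\Lk_0)=Z_\tau$, such that $\pi_\tau(a,y)\to y$ as $|a|\to\infty$, uniformly in $y$ and $\tau$.
\end{lem}

\begin{proof}
For some $c$ independent of $\tau$, the surface $Z_\tau$ is the graph of a small normal section of $\R\times\Lk_0$ over $\{|a|\ge c\}$. Translate each normal disk by minus this section, cutting off near the boundary of the disk and near $|a|=c$. This gives diffeomorphisms $\Psi_\tau$ of $X$ which tend to the identity as $|a|\to\infty$, uniformly in $\tau$. The embedded surfaces $\Psi_\tau(Z_\tau)$ form an isotopy of $\R\times\Lk_0$ which is constant on $\{|a|\ge c+1\}$. By isotopy extension there are diffeomorphisms $\Phi_\tau$, supported in $\{|a|\le c+2\}$, with $\Phi_\tau\Psi_\tau(Z_\tau)=\R\times\Lk_0$. Let $\pi_\tau$ be $\Phi_\tau\Psi_\tau$ followed by the projection to $Y$.
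\end{proof}

The \emph{class} of a loop in $X\setminus Z_\tau$ will mean the free homotopy class of its $\pi_\tau$-image in $Y\setminus\Lk_0$. If $\gamma\in\G$ and a $\gamma$-cylinder avoids $Z_\tau$, then its main circles have class $[\gamma]$, as one sees by sliding them to the positive end.

\begin{prop}\label{prop:continue}
For each $\gamma\in\G$ and $\tau\ge0$ there is a $J_{\sigma(\tau)}$-holomorphic $\gamma$-cylinder $C_{\gamma,\tau}$ disjoint from $Z_\tau$. For fixed $\gamma$ these cylinders have uniform ends.
\end{prop}

\begin{proof}
Forgetting the $\gamma$-cylinder maps $\M(\Lk_0\cup\{\gamma\})$ continuously to $\M(\Lk_0)$. So every $\gamma$-cylinder occurring in $\M(\Lk_0\cup\{\gamma\})$ avoids the corresponding $Z_\tau$. We verify $(*)$ for this family.

Suppose that circles of slices at levels $c_n$, with $|c_n|\to\infty$, converge to a Reeb orbit $\beta$. By Lemma \ref{lem:pi} their images under the maps $\pi_{\tau_n}$ converge uniformly to $\beta$. For large $n$ their class is thus $[\beta]$ if $\beta$ lies outside $\Lk_0$, and it is peripheral of positive degree otherwise. By hypertightness the class is non-trivial, so the circles do not bound disks in the cylinders. Each slice therefore consists of its main circle alone, whose class is $[\gamma]$. Since $\gamma$ is solitary, $\beta=\gamma$.

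By Lemmas \ref{lem:criterion} and \ref{lem:proper}, the family has uniform ends, and $\sigma\to1$ along $\M(\Lk_0\cup\{\gamma\})$. The image of the forgetful map is then a connected unbounded subset of $[0,\infty)$ containing $0$. So the map is onto.
\end{proof}

\subsection{The curves in the limit}
By Lemma \ref{lem:limit}(2) and a diagonal argument, choose $\tau_n\to\infty$ such that, in $X^+$, the surfaces $Z_n=Z_{\tau_n}$ converge to a curve $Z^+$, and $C_{\gamma,\tau_n}$ converges to a curve $C^+_\gamma$ for every $\gamma\in\G$. Let $\Lk(\alpha)$ be the link of Reeb orbits of $\alpha$ whose covers occur at the negative ends of $Z^+$.

Below some level $s_\gamma$, the curve $C_\gamma^+$ consists of its negative ends, each of which is a graph. For $s\le s_\gamma$ and large $n$, the slice of $C_{\gamma,\tau_n}$ at level $s$ has one circle for each of these ends. After a further diagonal argument, the main circle at level $s_\gamma$ corresponds to the same end for all large $n$. We call it the \emph{main end}. Let $\eta_\gamma$ be its asymptotic orbit and $\ell_\gamma(s)$ its slice at level $s\le s_\gamma$. Then
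\begin{equation}\label{eq:action}
T_{\eta_\gamma}\le e^\delta T_\gamma .
\end{equation}
The annulus between $\ell_\gamma(s)$ and $\ell_\gamma(s_\gamma)$ is a limit of annuli in $C_{\gamma,\tau_n}$. So every $\ell_\gamma(s)$ is a smooth limit of main circles.

\begin{lem}\label{lem:distinct}
Let $\gamma,\gamma'\in\G$. If, for some $s$, the loops $\ell_\gamma(s)$ and $\ell_{\gamma'}(s)$ are freely homotopic in $X^+\setminus Z^+$, then $\gamma=\gamma'$.
\end{lem}

\begin{proof}
A compact neighbourhood of the homotopy misses $Z^+$, and hence misses $Z_n$ for large $n$. So the main circles approximating the two loops are homotopic in $X\setminus Z_n$. Thus $[\gamma]=[\gamma']$, and a solitary orbit is determined by its class.
\end{proof}

\subsection{Ends asymptotic to the same Reeb orbit}
Following \cite{ADMP}, we say that $\gamma\in\G$ \emph{collapses} if $\eta_\gamma$ covers a component of $\Lk(\alpha)$.

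\begin{prop}\label{prop:collapse}
The number of collapsing $\gamma\in\G$ with $T_\gamma\le T$ is bounded by a polynomial in $T$.
\end{prop}

\begin{proof}
Fix a component $\beta$ of $\Lk(\alpha)$. Let $\V$ be the finite set of all branches of all ends of $Z^+$ at covers of $\beta$, and let $mT_\beta$ be a common period. For $s\ll0$, the part of $Z^+$ over a thin tube around $\beta$ is the union of their graphs. The curves $C_\gamma^+$ and the components of $Z^+$ are somewhere injective and have different positive asymptotic orbits. By unique continuation, no two branches of their ends coincide. Let $\nu_0>0$ be an upper bound for the exponents that Theorem \ref{thm:siefring} assigns to pairs of distinct elements of $\V$.

For each $\gamma$ with $\eta_\gamma=\beta^k$, choose a branch $U$ of its main end. For $V\in\V$, write
\[
U-V=e^{\nu_Vs}\big(w_V+o(1)\big),
\]
where $w_V$ is an eigenfunction of period $kmT_\beta$.

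\emph{Step 1: $\nu_V\le\nu_0$ for all $V\in\V$.} Suppose that $\nu_V>\nu_0$. Then $U-V=o(e^{\nu_0s})$, whereas any two distinct elements of $\V$ stay at least a constant times $e^{\nu_0s}$ apart. This has two consequences. First, $U$ is $kT_\beta$-periodic, so $V(s,t+kT_\beta)-V(s,t)=o(e^{\nu_0s})$, and hence $V$ is $kT_\beta$-periodic. Second, at a fixed level $s\ll0$ the loops $V+\theta(U-V)$, $0\le\theta\le1$, avoid every branch other than $V$, and $U-V$ vanishes nowhere.

At this level, let $U_n\to U$ describe the main circle of $C_{\gamma,\tau_n}$, and let $V_n\to V$ describe the corresponding circle of the slice of $Z_n$. For large $n$ the loops $V_n+\theta(U_n-V_n)$, $0<\theta\le1$, avoid $Z_n$, so they have class $[\gamma]$. As $\theta\to0$ they converge to a positive cover of a circle of the slice of $Z_n$. That circle is either a main circle or bounds a disk in $Z_n$, so $\pi_{\tau_n}$ maps it to a component of $\Lk_0$ with degree $1$ or $0$. Hence $[\gamma]$ is peripheral of non-negative degree. This is impossible, since $\gamma$ is solitary.

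\emph{Step 2: the straight-line homotopy.} Split $\C\setminus\{0\}$ into the two convex sets $\{0\le\arg z<\pi\}$ and $\{\pi\le\arg z<2\pi\}$. Define the \emph{type} of $\gamma$ to consist of $k$ and, for each $V\in\V$, the exponent $\nu_V$ and the set containing $w_V(0)$. Suppose that $\gamma$ and $\gamma'$ have the same type, and mark the data of $\gamma'$ with primes. The functions $U_\theta=(1-\theta)U+\theta U'$, $0\le\theta\le1$, are $kT_\beta$-periodic, and
\[
U_\theta-V=e^{\nu_Vs}\big((1-\theta)w_V+\theta w'_V+o(1)\big).
\]
The function $(1-\theta)w_V+\theta w'_V$ solves the same linear differential equation as $w_V$. By convexity it is non-zero at $t=0$. So it vanishes nowhere, and by compactness it is bounded away from zero uniformly in $(\theta,t)$. For $s\ll0$ the loops $U_\theta(s,\cdot)$ therefore form a homotopy from $\ell_\gamma(s)$ to $\ell_{\gamma'}(s)$ in $X^+\setminus Z^+$. Lemma \ref{lem:distinct} gives $\gamma=\gamma'$.

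\emph{Step 3: counting types.} If $T_\gamma\le T$, then $k\le e^\delta T/T_\beta$ by \eqref{eq:action}. Given $k$, each $\nu_V$ is one of the $O(k)$ eigenvalues of period $kmT_\beta$ in $(0,\nu_0]$. So there are $O(T^{1+\#\V})$ types. Summing over the finitely many $\beta$ proves the proposition.
\end{proof}

\subsection{Conclusions}

\begin{proof}[Proof of Theorem \ref{thm:stability}]
We may assume that $\Gamma(\G)>0$. Take $\delta_0$ from Lemma \ref{lem:small}, and suppose first that $\alpha$ is non-degenerate. By Proposition \ref{prop:collapse}, the set $\G'$ of solitary orbits that do not collapse has $\Gamma(\G')=\Gamma(\G)$.

Let $\gamma,\gamma'\in\G'$, and suppose that $\eta_\gamma$ and $\eta_{\gamma'}$ are freely homotopic in $Y\setminus\Lk(\alpha)$. As $s\to-\infty$, the slices of $Z^+$ approach $\Lk(\alpha)$, while $\ell_\gamma(s)\to\eta_\gamma$ and $\ell_{\gamma'}(s)\to\eta_{\gamma'}$. So for $s\ll0$ these two loops are homotopic in $(\{s\}\times Y)\setminus Z^+$, and Lemma \ref{lem:distinct} gives $\gamma=\gamma'$. The orbits $\eta_\gamma$, $\gamma\in\G'$, thus lie in distinct classes of $Y\setminus\Lk(\alpha)$. By Theorem \ref{thm:AP} and \eqref{eq:action},
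\[
\htop(\phi_\alpha)\ge\Gamma\big(\{\eta_\gamma\mid\gamma\in\G'\}\big)\ge e^{-\delta}\,\Gamma(\G).
\]

An arbitrary $\alpha$ with $d_{C^0}(\alpha,\alpha_0)<\delta$ is a $C^\infty$-limit of non-degenerate forms satisfying the same inequality. By Theorem \ref{thm:N} the estimate passes to the limit.
\end{proof}

\end{document}
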